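\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\supp}{\operatorname{supp}}

\title{Simple Spectrum for Discrete Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Babai, Tao and Vu proved that discrete symmetric random
matrices typically have no repeated eigenvalues. Their theorem and its later
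refinements concern matrices whose randomness is spread over all the entries.

We show that a very small amount of local randomness is enough. Take any real
symmetric $n\times n$ matrix, partition its index set into blocks of size at least
$m$, and add independent copies of a non-constant random variable $\xi$ to the
off-diagonal entries inside the blocks. We prove that the resulting matrix has
simple spectrum with probability at least $1-ne^{-cm}$, where $c>0$ depends only
on $\xi$.

As an application, a random band matrix with i.i.d.\ entries, in any dimension,
typically has simple spectrum and nowhere-zero eigenvectors as soon as each row
has $C\log n$ random entries. For Bernoulli entries this is best possible up to
the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real symmetric matrix has \emph{simple spectrum} if its eigenvalues are distinct.
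For a random matrix whose entries have a joint density this holds almost surely,
since the discriminant is a nonzero polynomial. For discrete entries the question is
much harder. Motivated by graph isomorphism testing, Babai asked in the 1980s whether
the adjacency matrix of a uniformly random graph has simple spectrum \emph{with high
probability} (``whp'': with probability tending to $1$ as the size $n$ of the matrix
grows). This was proved by Tao and Vu~\cite{TV}, for a general class of symmetric
matrices with i.i.d.\ entries above the diagonal.

The Tao--Vu theorem has since been strengthened in several directions. Nguyen, Tao
and Vu~\cite{NTV} gave tail bounds for the gaps between eigenvalues, also in the
presence of a deterministic shift of polynomially bounded norm. For subgaussian
entries, Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS2} showed that a
repeated eigenvalue is exponentially unlikely, as conjectured by Vu. Luh and
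Vu~\cite{LV} and Lopatto and Luh~\cite{LL} treated sparse random graphs, and Song and
Wang~\cite{SW} considered entries which are not identically distributed. All these
models are \emph{mean-field}: every pair of indices contributes an independent random
entry, and the proofs rely on this.

Random matrices with a spatial structure, such as band matrices, are not of this
kind. For Gaussian entries a convenient general framework was given by Peled,
Schenker, Shamis and Sodin~\cite{PSSS}, building on their work with
Aizenman~\cite{APSSS}. They considered an arbitrary deterministic matrix plus a
block-diagonal Gaussian matrix, and bounded the probability of finding one or several
eigenvalues in a short interval, uniformly in the deterministic matrix. For discrete
entries, even the qualitative question remained: are repeated eigenvalues unlikely?
We are not aware of an answer for Bernoulli band matrices of any sublinear bandwidth
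larger than one.

The main purpose of this paper is to answer this question as soon as the blocks have
logarithmic size, which in general is necessary. We begin with the consequence for band
matrices.

\subsection{Band matrices}
Let $\xi$ be a real random variable, let $1\le W<N$ be integers, and let $n=N^D$. A
\emph{$\xi$-band matrix} of dimension $D$ and bandwidth $W$ is a random real
symmetric matrix $A$, indexed by $\{1,\dots,N\}^D$, of the following form. The entries
$A_{xy}$ with $0<\|x-y\|_\infty\le W$ are independent copies of $\xi$ (up to
symmetry), and the entries with $\|x-y\|_\infty>W$ are zero. The diagonal is
arbitrary, provided that it is independent of the other entries.

\begin{theorem}\label{thm:band}
Fix $D\ge1$ and a non-constant real random variable $\xi$. There is $c>0$ such that
the following holds for every $\xi$-band matrix $A$ of dimension $D$ and bandwidth
$W$. With probability at least $1-n\exp(-cW^D)$, the matrix $A$ has simple spectrum
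and none of its eigenvectors has a zero entry.
\end{theorem}

In particular, both properties hold whp if $W^D\ge C\log n$, for a constant
$C=C(\xi,D)$. The same proof works with periodic boundary conditions.

\begin{remark*}
The logarithm cannot be avoided. Let $\xi$ be uniform on $\{0,1\}$, let the diagonal be
zero, and suppose that $\Delta=(2W+1)^D\le(1-\varepsilon)\log_2n$. There are at least
$n/\Delta$ sites at pairwise distance greater than $W$. Their rows are independent, and
each is zero with probability at least $2^{-\Delta}$. So whp $0$ is a repeated
eigenvalue. For this model, $\log n$ is therefore the order of the threshold for $W^D$.
\end{remark*}

\subsection{Block-diagonal noise}
Our main theorem concerns the discrete counterpart of the model in~\cite{PSSS}.

\begin{theorem}\label{thm:main}
Fix a non-constant real random variable $\xi$. There is $c>0$ such that the following
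holds. Let $B$ be a real symmetric $n\times n$ matrix, let $\lambda\in\R$, and
partition $\{1,\dots,n\}$ into blocks of size at least $m\ge2$. Let $\Xi$ be a
symmetric matrix in which the entries $\Xi_{ij}$ with $i<j$ in a common block are
independent copies of $\xi$, and all other entries on or above the diagonal are zero.
Then, with probability at least $1-ne^{-cm}$, the matrix $B+\Xi$ has simple spectrum and
$\lambda$ is not one of its eigenvalues.
\end{theorem}

We stress that there is no assumption on the norm of $B$ or on the moments of $\xi$.
Thus random signs in $O(n\log n)$ prescribed positions suffice to separate all the
eigenvalues of any symmetric matrix. The theorem also covers the real Wegner orbital
and block Anderson models of~\cite{PSSS} with discrete disorder and $C\log n$ orbitals.
As in the remark above, the example $B=0$ shows that the block size is optimal up to a
constant factor.

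With a single block, Theorem~\ref{thm:main} extends the exponential bound
of~\cite{CJMS2} for repeated eigenvalues to arbitrary shifts and arbitrary entry
distributions. The statement about a fixed $\lambda$ is a by-product of the proof. For
a single block, exponential singularity bounds were proved by Campos, Jenssen, Michelen
and Sahasrabudhe~\cite{CJMS1}; see also the recent work of Liang, Yu and
Yu~\cite{LYY}.

\begin{remark*}
In contrast to the Gaussian case, there is no lower bound on the gaps which is uniform
in $B$. Let $\xi$ be a random sign, let $1$ and $2$ be in the same block, and set
$B_{12}=B_{21}=-1$ and $B_{jj}=T$ for $j\ge3$, with all other entries zero. As
$T\to\infty$, two eigenvalues of $B+\Xi$ tend to $\pm(\Xi_{12}-1)$, and these limits
coincide with probability $1/2$. For this reason we work with exact linear relations
throughout.
\end{remark*}

\subsection{Adding a single block}
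We deduce both theorems from a result about one block, in which the entries need not be
identically distributed.

\begin{definition}\label{def:extension}
Let $0<\alpha\le1/2$. A real random variable is \emph{$\alpha$-spread} if, for some
$u\in\R$, it takes each of the values $u$ and $u+1$ with probability at least $\alpha$.
An \emph{$\alpha$-extension} is a random real symmetric $n\times n$ matrix $A$ together
with a set $J$ of $m$ of its indices, such that:
\begin{itemize}
\item the entries $A_{ij}$ with $i,j\in J$ and $i<j$ are independent and
$\alpha$-spread;
\item all the other entries on or above the diagonal are deterministic;
\item the principal submatrix $A[J^c]$ has simple spectrum (or is empty).
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:block}
Fix $0<\alpha\le1/2$. There is $c>0$ such that the following hold for every
$\alpha$-extension $(A,J)$ with $m$ sufficiently large in terms of $\alpha$.
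\begin{enumerate}
\item For each $\lambda\in\R$, the probability that $A$ has a $\lambda$-eigenvector
which is not identically zero on $J$ is at most $ne^{-cm}$.
\item The probability that $A$ has a repeated eigenvalue is at most $n^2e^{-cm}$.
\item The probability that some eigenvector of $A$ vanishes at some but not all
elements of $J$ is at most $n^2e^{-cm}$.
\end{enumerate}
\end{theorem}

\subsection{Further directions}
Our proof needs the random entries inside each block to have a common scale. So it does
not cover Bernoulli band matrices with a smoothly varying variance profile. It also needs
the random entries to contain large cliques, which excludes random signings of
triangle-free graphs. We make no attempt to find the optimal constant $C$. Finally, it
may be that random \emph{sign} band matrices, which have no zero rows, have simple
spectrum whp even at bounded bandwidth. That problem is closer to the one for Bernoulli
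Schr\"odinger operators on a box, where Ganguly and Nachmias~\cite{GN} recently proved
that whp almost all eigenvalues are simple and all eigenvectors have almost full support.

\subsection{Notation}
For a vector $z$ and a set of indices $S$, we write $z_S$ for the restriction of $z$ to
$S$. For a set of vectors $U$, we write $U_S=\{z_S:z\in U\}$, and $\supp U$ for the
union of the supports of its elements. The notation $y\perp U$ means that $y\cdot z=0$
for all $z\in U$. We write $A[S,T]$ for the submatrix with rows $S$ and columns $T$, and
abbreviate $A[S]=A[S,S]$. The matrix $A^{(v)}$ is obtained by deleting row and column
$v$. Kernel vectors of principal submatrices are extended by zeros where convenient.
The \emph{corank} of a square matrix is the dimension of its kernel.

\section{Overview of the paper and proofs}\label{sec:overview}

Section~\ref{sec:prelim} collects some standard facts. In Section~\ref{sec:deductions}
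we deduce Theorems~\ref{thm:band} and~\ref{thm:main} by exposing the blocks one at a
time. The remaining sections prove Theorem~\ref{thm:block}.

\subsection{Reduction to unstructured eigenspaces}
As in~\cite{TV}, a repeated eigenvalue forces a random row to be orthogonal to an
eigenspace of a minor. This is unlikely unless the eigenspace is \emph{structured} on
$J$, meaning that a random integer vector supported on $J$ has a fair chance of being
orthogonal to it. In our setting the eigenspace may also vanish on $J$ altogether. Then
its eigenvalue belongs to the deterministic matrix $A[J^c]$, and we use the decoupling
method of Costello, Tao and Vu~\cite{CTV}. As the minor may be singular, the relevant
quadratic form is defined by a pseudoinverse, a device used in~\cite{DGM,GKSS}. These
reductions appear in Section~\ref{sec:block}. The main task is to rule out structured
eigenspaces (Proposition~\ref{prop:structure}).

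\subsection{Comparison with a lazy matrix}
Let $U$ be a fixed structured space. We compare the probability that $U$ is an
eigenspace of $A$ with the probability that $U$ is annihilated by a sparse (``lazy'')
symmetric matrix $M$ with bipartite support. Comparison with lazy vectors goes back to
Hal\'asz~\cite{Hal} and to Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, and a lazy bipartite
matrix plays this role in~\cite{CJMS1}. The comparison gains a large constant factor per
row. It gains a further factor per row which is exponential in a suitably defined
dimension of $U$, by an inequality of the type proved by Hunter, Kwan, Sauermann and
Sawhney~\cite{HKSS}. These estimates are in Sections~\ref{sec:return} and~\ref{sec:lazy}.

To sum over $U$, we count the structured spaces in the kernel of $M$. A crude count
is enough, because $M$ is built from a square matrix with independent entries, whose
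corank has very light tails. The count is in Section~\ref{sec:stable}.

\subsection{Determining an eigenspace from a few rows}
Since the rest of the matrix is arbitrary, there is a continuum of possible
eigenvalues and eigenspaces. We enclose $U_J$ in a rational subspace of some dimension
$d$, and show that this subspace and $O(d+1)$ exposed rows determine the eigenspace up
to $n$ choices. Exposing those rows has a cost, which is paid by the
dimension-dependent gain. The difficulty is that this gain might have come from the very
coordinates that we exposed. In Section~\ref{sec:structure} we resolve this by passing to
an extremal subset of $J$, whose dimension cannot drop by much when a few more
coordinates are removed.

\section{Preliminaries}\label{sec:prelim}

\begin{fact}\label{fact:kernel}
Let $M$ be a real symmetric matrix and let $v$ be an index.
\begin{enumerate}
\item If some $u\in\ker M$ has $u_v\ne0$, then $\ker M^{(v)}=\{z\in\ker M:z_v=0\}$.
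\item If some $u\in\ker M^{(v)}$ has $(Mu)_v\ne0$, then $\corank M=\corank M^{(v)}-1$.
\end{enumerate}
In all cases, the coranks of $M$ and $M^{(v)}$ differ by at most one.
\end{fact}

\begin{proof}
For (1), if $z\in\ker M^{(v)}$ then $0=z\cdot Mu=u\cdot Mz=u_v(Mz)_v$, so $Mz=0$. The
other inclusion is clear. For (2), if $z\in\ker M$ then $0=u\cdot Mz=z_v(Mu)_v$, so
$z_v=0$. Hence $\ker M$ is the hyperplane $\{z:(Mz)_v=0\}$ of $\ker M^{(v)}$. The last
assertion follows from eigenvalue interlacing.
\end{proof}

The next lemma is Odlyzko's bound~\cite{Odl}. It holds because a point of a
$d$-dimensional affine subspace is determined by a suitable set of $d$ coordinates.

\begin{lemma}\label{lem:odlyzko}
Suppose that $x\in\R^\ell$ has independent coordinates, none of which takes any value
with probability greater than $1-p$. Then $x$ lies in any given affine subspace of
dimension $d$ with probability at most $(1-p)^{\ell-d}$.
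\end{lemma}

We also need the decoupling lemma from~\cite{CTV}, which follows from two applications
of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:decoupling}
Let $x_1,x_2$ be independent random vectors, and let $x_1',x_2'$ be further independent
copies of them. For any event $\mathcal E(x_1,x_2)$,
\[
\Pr[\mathcal E(x_1,x_2)]^4\le\Pr[\mathcal E(x_1,x_2)\cap\mathcal E(x_1',x_2)\cap
\mathcal E(x_1,x_2')\cap\mathcal E(x_1',x_2')].
\]
\end{lemma}

Finally, we use the following theorem of Kneser~\cite{Kne}.

\begin{theorem}\label{thm:kneser}
Let $F,F'$ be nonempty closed subsets of a compact connected abelian group with Haar
probability measure $\nu$. Then $\nu(F+F')\ge\min(1,\nu(F)+\nu(F'))$.
\end{theorem}

\section{Exposing the blocks}\label{sec:deductions}

In this section we assume Theorem~\ref{thm:block} and deduce the other two theorems.

We first show that $\xi$ may be assumed to be $\alpha$-spread, for some
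$\alpha=\alpha(\xi)>0$. If $\xi$ has two atoms, we rescale the matrix. Otherwise, with some
probability $\kappa>0$ the variable $\xi$ is drawn from a distribution $\rho$ without
atoms. Define $\xi'$ by replacing $\rho$ with the uniform distribution on $\{0,1\}$, so
that $\xi'$ is $(\kappa/2)$-spread.

In each theorem, the bad event is the vanishing of a polynomial in the entries. For
Theorem~\ref{thm:main} this is $\det(B+\Xi-\lambda)$ times the discriminant. For
Theorem~\ref{thm:band} it is the discriminant times the product, over $v$, of the
resultants of the characteristic polynomials of $A$ and $A^{(v)}$ (here we use
Fact~\ref{fact:kernel}(1)). Condition on the set of entries drawn from $\rho$ and on the
values of all other entries. Either the polynomial is now identically zero, or it is almost
surely nonzero. So passing from $\xi$ to $\xi'$ can only increase the probability of the
bad event.

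Next, note that $\min(1,n^Ce^{-cm})\le ne^{-cm/C}$ for $C\ge1$. So it suffices to prove the
theorems with a fixed power of $n$ in place of $n$. Since $n\ge2$, we may also assume that
$m$ and $W$ are large, by decreasing $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_1,\dots,J_k$ be the blocks, and let $A_i=(B+\Xi)[J_1\cup\dots\cup J_i]$. Say that
$A_i$ is \emph{good} if it has simple spectrum and $\lambda$ is not one of its eigenvalues.
The empty matrix $A_0$ is good. Condition on a good outcome of $A_{i-1}$. Then $(A_i,J_i)$
is an $\alpha$-extension, and no $\lambda$-eigenvector of $A_i$ can be identically zero on
$J_i$. By Theorem~\ref{thm:block}(1) and (2), $A_i$ fails to be good with probability at
most $2n^2e^{-cm}$. Summing over the at most $n/2$ blocks gives the bound $n^3e^{-cm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $r=\lfloor W/2\rfloor$. We can partition $\{1,\dots,N\}$ into intervals with sizes
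between $r$ and $2r-1$. By moving at most one element, we can ensure that a given pair of
consecutive integers lies in a single interval. Now take products of such partitions. For
any two lattice neighbours $x,x'$, we obtain a partition of the index set into boxes with
sides between $W/4$ and $W$, such that $x$ and $x'$ lie in a common box $J$. Each box has at
least $m=(W/4)^D$ elements, and its off-diagonal entries are independent copies of $\xi$.

Conditioning on all the other entries, Theorem~\ref{thm:main} shows that each of $A$ and
$A[J^c]$ has simple spectrum with probability at least $1-ne^{-cm}$. If $A[J^c]$ has simple
spectrum, then by Theorem~\ref{thm:block}(3) the probability that some eigenvector of $A$
vanishes at exactly one of $x,x'$ is at most $n^2e^{-cm}$. Every eigenvector with a zero
entry has this property for some pair of neighbours, and there are at most $Dn\le n^2$ such
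pairs. The union bound completes the proof.
\end{proof}

\section{Return probabilities}\label{sec:return}

For a finite set $S$ and $t>0$, let $Y_t\in\Z^S$ be a random vector with independent
coordinates, each distributed as a rate-one continuous-time simple random walk at time $t$.
Thus
\[
\E e^{\mathrm iY_t\cdot x}=e^{-th(x)},\qquad\text{where}\quad h(x)=\sum_{j\in S}(1-\cos x_j).
\]
Since $1-\cos\varphi=2\sin^2(\varphi/2)$, the function $\sqrt h$ is even and subadditive.

\begin{definition}
For nonempty $U\subseteq\R^S$, let $q_t(U)=\Pr[Y_t\perp U]$.
\end{definition}

Let $\overline U$ be the space of real vectors orthogonal to every integer vector
$y\perp U$. This is a rational subspace containing $U$, so its image $\T_U$ in
$(\R/2\pi\Z)^S$ is a subtorus. Integrals over $\T_U$ are taken with respect to its Haar
probability measure. For $y\in\Z^S$, the integral of $e^{\mathrm iy\cdot x}$ over $\T_U$ is
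$1$ if $y\perp U$ and $0$ otherwise. Therefore, for every $T\subseteq S$,
\begin{equation}\label{eq:fourier}
q_t(U_T)=\int_{\T_U}\exp\Big(-t\sum_{j\in T}(1-\cos x_j)\Big)\,dx.
\end{equation}
In particular, $q_t(U)$ is non-increasing in $t$. It is also non-increasing in $U$, and
\begin{equation}\label{eq:restrict}
e^{-t|S\setminus T|}q_t(U_T)\le q_t(U)\le q_t(U_T).
\end{equation}
The lower bound comes from the event that no coordinate outside $T$ makes a jump.

From now on we fix $\alpha$ and write $\beta=\alpha/2\le1/4$.

\begin{lemma}\label{lem:domination}
Suppose that $X\in\R^S$ has independent $\alpha$-spread coordinates. For any linear subspace
$H\subseteq\R^S$ and any $p\in\R^S$, we have $\Pr[X\in p+H]\le\Pr[Y_\beta\in H]$.
\end{lemma}

\begin{proof}
Let $U=H^\perp$. We can write $X_j=\zeta_j+\eta_j\varepsilon_j$, where the $\eta_j$ are
independent $\operatorname{Bernoulli}(2\alpha)$ variables and $\varepsilon$ is uniform on
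$\{0,1\}^S$ and independent of $(\zeta,\eta)$. Condition on $(\zeta,\eta)$. Suppose that
$X\in p+H$ for some value $\varepsilon^0$ of $\varepsilon$. Then $X\in p+H$ if and only if
the integer vector $(\eta_j(\varepsilon_j-\varepsilon_j^0))_j$ is orthogonal to $U$. So the
conditional probability is at most $\int_{\T_U}\prod_{j:\eta_j=1}|\cos(x_j/2)|\,dx$. We have
$|\cos(\varphi/2)|\le1-(1-\cos\varphi)/4$. Averaging over $\eta$ therefore gives at most
\[
\int_{\T_U}\prod_{j\in S}\Big(1-\frac\alpha2(1-\cos x_j)\Big)\,dx\le q_\beta(U).\qedhere
\]
\end{proof}

The next lemma gives two ways in which $q_t$ decays with $t$. Part (1) is a version of the
relative anticoncentration inequality of~\cite{HKSS}, for which we give a different proof.
Part (2) is the sumset argument of Hal\'asz~\cite{Hal}.

\begin{lemma}\label{lem:decay}
Let $U\subseteq\R^S$ be nonempty.
\begin{enumerate}
\item If $U$ spans a space of dimension $d$, then for $0<s\le t$,
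\[
q_t(U)\le\Big(\frac{1+2s}{1+2t}\Big)^{d/2}q_s(U).
\]
\item For every $t>0$ and every positive integer $k$,
\[
q_t(U)\le k^{-1}q_{t/k^2}(U)+\exp(-t|\supp U|/k^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $P$ be the orthogonal projection onto $\overline U$. Its diagonal entries lie in
$[0,1]$ and their sum is at least $d$. The gradient and Laplacian of $h$ on the flat torus
$\T_U$ satisfy
\[
|\nabla h|^2\le\sum_j\sin^2x_j\le2h,\qquad\Delta h=\sum_jP_{jj}\cos x_j\ge d-h.
\]
Integration by parts gives $\int(\Delta h)e^{-th}=t\int|\nabla h|^2e^{-th}$. Hence
\[
d\cdot q_t(U)\le(1+2t)\int_{\T_U}he^{-th}=-(1+2t)\frac{\partial}{\partial t}q_t(U),
\]
and (1) follows by integrating this differential inequality.

For (2), let $\sigma=|\supp U|$ and let $f(u)$ be the measure of
$F_u=\{x\in\T_U:h(x)\le u\}$. The mean of $h$ on $\T_U$ is $\sigma$, so $f(u)<1$ for
$u<\sigma$. By subadditivity of $\sqrt h$, the $k$-fold sumset of $F_u$ is contained in
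$F_{k^2u}$. So Theorem~\ref{thm:kneser} gives $kf(u)\le f(k^2u)$ whenever $k^2u<\sigma$. Now
\[
q_t(U)=\int_0^\infty e^{-u}f(u/t)\,du
\le\frac1k\int_0^{t\sigma/k^2}e^{-u}f(k^2u/t)\,du+e^{-t\sigma/k^2},
\]
and the last integral is at most $q_{t/k^2}(U)$.
\end{proof}

\section{Lazy bipartite matrices}\label{sec:lazy}

Given a partition $S=S_1\cup S_2$, let $M_t$ be the symmetric $S\times S$ matrix with
$M_t[S_1]=0$ and $M_t[S_2]=0$, whose block $M_t[S_1,S_2]$ is distributed as
$Y_t\in\Z^{S_1\times S_2}$. For nonempty $U\subseteq\R^S$, define
\[
Z_t(U)=\Pr[M_tz=0\text{ for all }z\in U].
\]
Call the partition \emph{balanced} if $|S_1|-|S_2|\in\{0,1\}$. Our first lemma compares
$Z_t(U)$ at two different times.

\begin{lemma}\label{lem:replacement}
Let $U\subseteq\R^S$ be nonempty and let $0<\mu\le\beta/4$. There is a balanced partition of
$S$ for which
\[
Z_\beta(U)\le\Big(\frac{2q_{\beta/32}(U)}{q_{2\mu}(U)}\Big)^{|S_2|}Z_\mu(U).
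\]
\end{lemma}

\begin{proof}
Let $T$ be a uniformly random subset of $S$. We have $(1+e^{-u})/2\le e^{-u/4}$ for
$0\le u\le1$, so \eqref{eq:fourier} gives $\E q_{\beta/8}(U_T)\le q_{\beta/32}(U)$. With
probability at least $1/2$ we have $|T|\le\lceil|S|/2\rceil$. So some $T$ of at most this
size satisfies $q_{\beta/8}(U_T)\le2q_{\beta/32}(U)$. Extend $T$ to a set $S_1$ of size
$\lceil|S|/2\rceil$. By \eqref{eq:restrict},
\begin{equation}\label{eq:half}
q_{\beta/8}(U_{S_1})\le2q_{\beta/32}(U),\qquad q_{2\mu}(U_{S_1})\ge q_{2\mu}(U).
\end{equation}

We use one Fourier variable $x^{(i)}\in\T_U$ for each row $i\in S$ of $M_t$. This gives
\[
Z_t(U)=\int_{(\T_U)^S}\exp\Big(-t\sum_{i\in S_1}\sum_{j\in S_2}
\big(1-\cos(x^{(i)}_j+x^{(j)}_i)\big)\Big).
\]
Fix the variables $x^{(i)}$ with $i\in S_1$. The remaining integral is a product of $|S_2|$
factors of the form
\[
I(t)=\int_{\T_U}\exp(-th(x_{S_1}+w))\,dx,
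\]
where $w\in(\R/2\pi\Z)^{S_1}$ does not depend on $t$, and $h$ is now a sum over $S_1$. By
translation invariance, we may assume that $h(x_{S_1}+w)$ attains its minimum at $x=0$. Let
$h_0=h(w)$ be this minimum. Subadditivity of $\sqrt h$ gives
$h(x_{S_1})\le4h(x_{S_1}+w)$, and hence
\[
h(x_{S_1})/8+h_0/2\le h(x_{S_1}+w)\le2h(x_{S_1})+2h_0.
\]
It follows that
\[
I(\beta)\le e^{-\beta h_0/2}q_{\beta/8}(U_{S_1}),\qquad
I(\mu)\ge e^{-2\mu h_0}q_{2\mu}(U_{S_1}).
\]
Since $2\mu\le\beta/2$, \eqref{eq:half} yields
$I(\beta)/I(\mu)\le2q_{\beta/32}(U)/q_{2\mu}(U)$. We multiply these inequalities and
integrate over the fixed variables.
\end{proof}

We also need a tail bound for the corank of a lazy square matrix. For random signs this is
the main theorem of~\cite{HKSS}. We follow their argument, which is based on~\cite{KKS}.

\begin{lemma}\label{lem:corank}
Fix $0<\mu\le1/2$ and let $\ell$ be sufficiently large. If $G$ is an $\ell\times\ell$ matrix
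whose rows are independent copies of $Y_\mu\in\Z^\ell$, then
\[
\E\exp\Big(\frac{\mu\ell}{32}\corank G\Big)\le2^{\ell+2}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $\Pr[\corank G=r]\le3\cdot2^\ell e^{-\mu\ell r/16}$ for each $r\ge1$.
Call an $r$-dimensional rational subspace $K$ \emph{light} if $q_\mu(K)\le e^{-\mu\ell/16}$,
and \emph{heavy} otherwise.

If $\ker G$ is light, then some $\ell-r$ rows determine it and the other $r$ rows are
orthogonal to it. This has probability at most $2^\ell e^{-\mu\ell r/16}$.

Now fix a heavy $K$, and let $q=q_\mu(K)$ and $q'=q_{\mu/2}(K)\ge q$. Let
$g=\lfloor\ell/2\rfloor$, and let $y_1,\dots,y_g$ be independent copies of $Y_{\mu/2}$, independent
of $G$. A coordinate of $Y_{\mu/2}$ takes no value with probability greater than $1-\mu/4$. By
Lemma~\ref{lem:odlyzko}, $y_1,\dots,y_g$ are linearly independent elements of $K^\perp$ with
probability at least
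\[
(q'-e^{-\mu\ell/8})^g\ge(q')^g(1-e^{-\mu\ell/16})^g\ge(q')^g/2.
\]
Suppose that this happens and that $\ker G=K$. Then there is a set $R$ of $g$ rows such that
$y_1,\dots,y_g$ and the rows outside $R$ span $K^\perp$. Write $\mathcal E_{R,K}$ for this
spanning event. The rows in $R$ are independent of $\mathcal E_{R,K}$, and they also lie in
$K^\perp$. So
\[
\Pr[\ker G=K]\cdot(q')^g/2\le q^g\sum_R\Pr[\mathcal E_{R,K}].
\]
By Lemma~\ref{lem:decay}(1), $q/q'\le((1+\mu)/(1+2\mu))^{r/2}\le e^{-\mu r/4}$. For fixed $R$
the events $\mathcal E_{R,K}$ are disjoint. Summing over heavy $K$, and using $g\ge\ell/3$, we
obtain a total of at most $2^{\ell+1}e^{-\mu\ell r/12}$.
\end{proof}

\section{Stable subspaces}\label{sec:stable}

In this section we enclose each structured set in a subspace belonging to a family that is
easy to count. Let
\[
\tau=\frac{\beta}{32},\qquad a=\frac14\log\frac{1+2\tau}{1+\tau}\in(0,1).
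\]
By Lemma~\ref{lem:decay}(1), every linear subspace $\Lambda$ satisfies
\begin{equation}\label{eq:halving}
q_\tau(\Lambda)\le e^{-2a\dim\Lambda}q_{\tau/2}(\Lambda).
\end{equation}

\begin{definition}
A linear subspace $\Lambda\subseteq\R^S$ is \emph{$\theta$-stable} if $q_\tau(\Lambda)\ge\theta$
and, for every $x\in\R^S\setminus\Lambda$,
\[
\Pr[Y_\tau\perp\Lambda\text{ and }Y_\tau\cdot x\ne0]\ge\theta.
\]
\end{definition}

\begin{lemma}\label{lem:envelope}
Let $L$ be sufficiently large, and suppose that $U\subseteq\R^S$ satisfies
$q_\tau(U)\ge e^{-L}$. Then $U$ is contained in an $e^{-3L}$-stable subspace whose dimension $d$
satisfies
\[
d\le L/a,\qquad q_\tau(U)\le e^{-ad}q_{\tau/2}(U).
\]
\end{lemma}

\begin{proof}
Choose a linear subspace $\Lambda\supseteq U$ which maximises
$e^{a\dim\Lambda}q_\tau(\Lambda)$. The maximum exists because $q_\tau$ is upper semicontinuous
on each Grassmannian. Let $d=\dim\Lambda$. Comparing $\Lambda$ with the span of $U$, and using
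\eqref{eq:halving}, we get
\[
q_\tau(U)\le e^{ad}q_\tau(\Lambda)\le e^{-ad}q_{\tau/2}(\Lambda)\le e^{-ad}q_{\tau/2}(U).
\]
In particular $ad\le L$, and so $q_\tau(\Lambda)\ge e^{-2L}$. For $x\notin\Lambda$, maximality
gives $q_\tau(\Lambda+\R x)\le e^{-a}q_\tau(\Lambda)$. Hence the probability in the definition
of stability is at least $(1-e^{-a})e^{-2L}\ge e^{-3L}$.
\end{proof}

\begin{lemma}\label{lem:counting}
Let $K\subseteq\R^S$ be a linear subspace of dimension $r$. As $\Lambda$ ranges over the
$\theta$-stable subspaces of $\R^S$, the intersection $\Lambda\cap K$ takes at most
$\theta^{-r}$ different values.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_r$ be independent copies of $Y_\tau$, and let
$K_i=K\cap\{y_1,\dots,y_i\}^\perp$. Fix a $\theta$-stable $\Lambda$. Say that step $i$
\emph{succeeds} if $y_i\perp\Lambda$, and either $K_{i-1}\subseteq\Lambda$ or
$\dim K_i<\dim K_{i-1}$. By stability, each step succeeds with conditional probability at least
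$\theta$. If all $r$ steps succeed, then $K_r=\Lambda\cap K$. So each possible intersection is
equal to $K_r$ with probability at least $\theta^r$, and these events are disjoint.
\end{proof}

\section{Ruling out structured solutions}\label{sec:structure}

Throughout this section $(A,J)$ is an $\alpha$-extension, and $m=|J|$ is sufficiently large. For
$\lambda\in\R$ and $y\in\R^n$, let
\[
U(\lambda,y)=\{z\in\R^n:(A-\lambda)z=y\}.
\]
Say that a set of vectors is \emph{visible} if it contains some $z$ with $z_J\ne0$. We will need
to consider all eigenspaces at once, and also a single inhomogeneous system. To treat the two
together, we let $\cP$ denote either $\R\times\{0\}$ or a set consisting of one deterministic
pair $(\lambda,y)$. In both cases $y$ is fixed.

\begin{proposition}\label{prop:structure}
There is $c_1=c_1(\alpha)>0$ such that the following holds with probability at least
$1-ne^{-c_1m}$. For every $(\lambda,y)\in\cP$ such that $U(\lambda,y)$ is visible, we have
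$q_\beta(U(\lambda,y)_J)\le e^{-c_1m}$.
\end{proposition}

We first deal with solutions that have small support in $J$.

\begin{lemma}\label{lem:support}
There is $\delta=\delta(\alpha)\in(0,1/10]$ such that the following holds with probability at
least $1-ne^{-\alpha m/2}$. For every $(\lambda,y)\in\cP$ and every $z\in U(\lambda,y)$, either
$z_J=0$ or $|\supp z_J|>\delta m$.
\end{lemma}

\begin{proof}
Fix a nonempty $T\subseteq J$ with $|T|\le\delta m$, and expose all entries except those between
$T$ and $J\setminus T$. A solution $z$ with $\supp z_J=T$ lies in the affine space
\[
\mathcal A=\{z:z_{J\setminus T}=0\text{ and }((A-\lambda)z)_i=y_i\text{ for all }i\in J^c\cup T\}.
\]
This space is determined by $\lambda$ and the exposed entries. Since $A[J^c]$ has simple
spectrum, Fact~\ref{fact:kernel} gives $\dim\mathcal A\le|T|+1$. There are at most $n$ relevant
values of $\lambda$, because if $\cP=\R\times\{0\}$ then $\lambda$ must be an eigenvalue of
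$A[J^c\cup T]$.

If such a solution exists, then there is a set $R\subseteq J\setminus T$ with $|R|\le|T|+1$ such
that every element of $\mathcal A$ satisfying the equations indexed by $R$ satisfies all the
equations. Fix $\lambda$ and $R$, and expose the rows in $R$. Choose some $z\in\mathcal A$ with
$z_J\ne0$ which satisfies the equations indexed by $R$, if there is one. This $z$ satisfies each
of the remaining equations with probability at most $1-\alpha$, independently.

There are at least $m-2\delta m-1\ge3m/4$ remaining equations. For small $\delta$ there are at
most $e^{\alpha m/4}$ pairs $(T,R)$. The total probability is therefore at most
$ne^{\alpha m/4}e^{-3\alpha m/4}$.
\end{proof}

\subsection{Candidates}
We now fix the parameters for Proposition~\ref{prop:structure}. Let
\[
k=16000,\qquad\mu=\frac{\tau}{4k^2},\qquad L=c_1m,\qquad\theta=e^{-3L},
\]
where $c_1>0$ is so small that
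\begin{equation}\label{eq:parameters}
\frac{12L}{a}+2\le\frac{\delta m}{2},\qquad L\le\frac{\mu\delta m}{2},\qquad
L\le\frac{\mu m}{600},\qquad L\le\frac{am}{72}.
\end{equation}

A \emph{frame} is a triple $(S,S_1,S_2)$, where $S_1,S_2$ are disjoint subsets of
$S\subseteq J$ with $|S_1|-|S_2|\in\{0,1\}$ and $|S_2|\ge m/3$. There are at most $4^m$ frames.
Given a frame, write
\[
S'=S_1\cup S_2,\qquad\ell=|S_2|,\qquad b=|S\setminus S'|,\qquad\gamma=(8/k)e^{-ab/8}.
\]
We will impose linear relations on the coordinates in $S$, and expose the rows outside $S'$. For a
linear subspace $\Lambda\subseteq\R^S$ and $x\in\R$, define
\[
\Sigma(\Lambda,x)=\{z\in\R^n:z_S\in\Lambda\text{ and }((A-x)z)_i=y_i\text{ for all }i\notin S'\}.
\]
This set does not depend on the entries of $A[S_1,S_2]$.

\begin{definition}
A \emph{candidate} for the frame is a pair $(\lambda,U)$, where $(\lambda,y)\in\cP$ and
$U\subseteq\R^n$ is visible, such that the following hold for some $\theta$-stable
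$\Lambda\subseteq\R^S$.
\begin{enumerate}
\item[(C1)] $U=\Sigma(\Lambda,\lambda)$.
\item[(C2)] If $\cP=\R\times\{0\}$, then $\Sigma(\Lambda,x)=\{0\}$ for some $x\in\R$.
\item[(C3)] $Z_\beta(U_{S'})\le\gamma^\ell Z_\mu(U_{S'})$, with respect to the partition
$S'=S_1\cup S_2$.
\end{enumerate}
\end{definition}

The next two claims say that every structured solution space is a candidate, and that candidates
are unlikely to be solution spaces.

\begin{claim}\label{claim:exists}
Consider an outcome of $A$ satisfying the conclusion of Lemma~\ref{lem:support}, both for $\cP$
and for $\R\times\{0\}$. Suppose that $(\lambda,y)\in\cP$, that $U=U(\lambda,y)$ is visible, and
that $q_\tau(U_J)\ge e^{-L}$. Then $(\lambda,U)$ is a candidate for some frame.
\end{claim}

\begin{claim}\label{claim:unlikely}
For each frame, the probability that there is a candidate $(\lambda,U)$ with
$U\subseteq U(\lambda,y)$ is at most $4ne^{3L}10^{-m}$.
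\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We have $q_\beta\le q_\tau$. So by Lemma~\ref{lem:support} and the two claims, the failure
probability is at most
\[
2ne^{-\alpha m/2}+4^m\cdot4ne^{3L}10^{-m}\le ne^{-c_1m},
\]
provided that $c_1$ is small enough.
\end{proof}

\subsection{Finding a frame}

\begin{proof}[Proof of Claim~\ref{claim:exists}]
By \eqref{eq:restrict}, every $T\subseteq J$ satisfies $q_\tau(U_T)\ge e^{-L}$. Let
$\Lambda_T\supseteq U_T$ be a subspace given by Lemma~\ref{lem:envelope}, and let
$d(T)\le L/a$ be its dimension.

\medskip\noindent\textbf{Step 1: An extremal set.}
Say that $T\subseteq J$ is \emph{clean} if $\corank(A[T^c]-\lambda)\le1$. The set $J$ is clean by
Definition~\ref{def:extension}. Choose a clean set $S$ which minimises $8d(S)+|J\setminus S|$,
and write $\Lambda=\Lambda_S$ and $d=d(S)$. Comparing $S$ with $J$ gives
$|J\setminus S|\le8L/a$.

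\medskip\noindent\textbf{Step 2: Determining the solution space.}
Consider the affine space of all $z$ with $z_S\in\Lambda$ which satisfy the equations of
$(A-\lambda)z=y$ indexed by $S^c$. It contains $U$, and its dimension is at most $d+1$ because
$S$ is clean. Imposing all the equations indexed by $S$ cuts this space down to $U$. So some
$d+1$ or fewer of them already do so.

If $\cP=\R\times\{0\}$, we also choose a number $x$ which is an eigenvalue of neither $A$ nor
$A[S^c]$. The corresponding space with $x$ in place of $\lambda$ has dimension at most $d$, and at
most $d$ equations indexed by $S$ cut it down to $\{0\}$.

We have found a set $R\subseteq S$ with $|R|\le2d+1$ such that (C1) and (C2) hold whenever
$S'\subseteq S\setminus R$.

\medskip\noindent\textbf{Step 3: Returning to a clean set.}
Start with $S'=S\setminus R$. By Fact~\ref{fact:kernel}, the corank of $A[(S')^c]-\lambda$ is at
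most $|R|+1$. As long as this corank is at least $2$, we remove an element of $S'$ so as to
decrease it, as follows.

The kernel vectors which vanish on $J$ belong to $\ker(A[J^c]-\lambda)$, which has dimension at
most $1$. So there is a kernel vector $u$ with $u_J\ne0$. We will have removed at most $2|R|$
elements of $S$ in total, so by \eqref{eq:parameters},
\begin{equation}\label{eq:removed}
|J\setminus S'|\le8L/a+4d+2\le\delta m/2.
\end{equation}
Since $u_J$ is supported on $J\setminus S'$, the conclusion of Lemma~\ref{lem:support} shows that
$u$ is not an eigenvector of $A$. Hence $((A-\lambda)u)_v\ne0$ for some $v\in S'$. By
Fact~\ref{fact:kernel}(2), removing $v$ from $S'$ decreases the corank by one.

After at most $|R|$ such steps we reach a clean set $S'$ satisfying \eqref{eq:removed}, with
$b=|S\setminus S'|\le4d+2$. The minimality of $S$ now gives
\begin{equation}\label{eq:dimension}
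d(S')\ge d-b/8\ge b/8-1/2.
\end{equation}

\medskip\noindent\textbf{Step 4: The comparison.}
Let $V=U_{S'}$. Since $U$ is visible, Lemma~\ref{lem:support} and \eqref{eq:removed} give
$|\supp V|\ge\delta m/2$. Also, $q_{2\mu}(V)\ge q_\tau(V)\ge e^{-L}$. As $(\tau/2)/k^2=2\mu$,
Lemma~\ref{lem:decay}(2) and \eqref{eq:parameters} give
\[
q_{\tau/2}(V)\le k^{-1}q_{2\mu}(V)+e^{-\mu\delta m}
\le k^{-1}q_{2\mu}(V)+e^{-2L}\le2k^{-1}q_{2\mu}(V).
\]
Combining this with Lemma~\ref{lem:envelope} and \eqref{eq:dimension}, we obtain
\[
\frac{2q_\tau(V)}{q_{2\mu}(V)}\le\frac4ke^{-ad(S')}\le\frac8ke^{-ab/8}=\gamma.
\]
Recall that $\tau=\beta/32$. So Lemma~\ref{lem:replacement} provides a balanced partition
$S'=S_1\cup S_2$ satisfying (C3). By \eqref{eq:removed} we have $|S_2|\ge m/3$, so
$(S,S_1,S_2)$ is a frame.
\end{proof}

\subsection{Summing over candidates}

\begin{proof}[Proof of Claim~\ref{claim:unlikely}]
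Condition on all entries except those of $X=A[S_1,S_2]$ and their transposes. This determines the
set $\mathcal C$ of candidates.

We first show that for every linear subspace $K\subseteq\R^S$,
\begin{equation}\label{eq:count}
|\{(\lambda,U)\in\mathcal C:U_S\subseteq K\}|\le n\theta^{-\dim K}.
\end{equation}
Let $(\lambda,U)$ be such a candidate, with stable subspace $\Lambda$, and let
$\Lambda'=\Lambda\cap K$. By (C1) we have $U=\Sigma(\Lambda',\lambda)$, so $U$ is determined by
$\Lambda'$ and $\lambda$. By Lemma~\ref{lem:counting} there are at most $\theta^{-\dim K}$
possibilities for $\Lambda'$.

It remains to count the values of $\lambda$ when $\cP=\R\times\{0\}$. In this case
$\Sigma(\Lambda',x)$ is the kernel of a linear map on $\{z:z_S\in\Lambda'\}$, and this map depends
affinely on $x$. By (C2) it is injective for some $x$. So one of its maximal minors is a nonzero
polynomial in $x$ of degree at most $n$. Since $U\ne\{0\}$, the number $\lambda$ is a root of this
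polynomial. This proves \eqref{eq:count}, which also shows that $\mathcal C$ is finite.

For a fixed candidate, the event $U\subseteq U(\lambda,y)$ is a system of linear equations in $X$.
The associated homogeneous system says that the symmetric bipartite matrix with block $X$
annihilates $U_{S'}$. So by Lemma~\ref{lem:domination} and (C3), this event has probability at most
\[
Z_\beta(U_{S'})\le\gamma^\ell Z_\mu(U_{S'}).
\]

Now sample the lazy matrix $M_\mu$ for the partition $S'=S_1\cup S_2$, and define the random subspace
$K=\{x\in\R^S:M_\mu x_{S'}=0\}$. Then $Z_\mu(U_{S'})=\Pr[U_S\subseteq K]$. Let $G$ be a fixed
$\ell\times\ell$ submatrix of $M_\mu[S_1,S_2]$. As $|S'|\le2\ell+1$, we have
$\dim K\le2\corank G+1+b$. By \eqref{eq:parameters} and $\ell\ge m/3$, we have
$6L\le\mu\ell/32$. So \eqref{eq:count} and Lemma~\ref{lem:corank} give
\[
\sum_{(\lambda,U)\in\mathcal C}Z_\mu(U_{S'})\le n\,\E\theta^{-\dim K}
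\le ne^{3L(1+b)}\,\E e^{6L\corank G}\le ne^{3L(1+b)}2^{\ell+2}.
\]
Finally, $3L\le am/24\le a\ell/8$, so $\gamma^\ell e^{3Lb}\le(8/k)^\ell$. The probability in the
claim is therefore at most
\[
4ne^{3L}(16/k)^\ell=4ne^{3L}10^{-3\ell}\le4ne^{3L}10^{-m}.\qedhere
\]
\end{proof}

\section{Adding a block}\label{sec:block}

We now prove Theorem~\ref{thm:block}. For $v\in J$, write $J'=J\setminus\{v\}$. The pair
$(A^{(v)},J')$ is again an $\alpha$-extension, with the same deterministic matrix $A[J^c]$, and it is
independent of row $v$. Polynomial factors in $m$ are absorbed by decreasing $c$.

\begin{proof}[Proof of Theorem~\ref{thm:block}(1)]
Fix $v\in J$, and let $\mathcal E$ be the event that $A$ has a $\lambda$-eigenvector which is nonzero at
$v$. Let $M=A^{(v)}-\lambda$, let $M^+$ be its Moore--Penrose pseudoinverse, and let $x$ be column $v$
of $A$ with the diagonal entry removed. On $\mathcal E$ there is $z$ with $Mz=-x$ and
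$x\cdot z=\lambda-A_{vv}$. Hence
\begin{equation}\label{eq:quadratic}
x\in\operatorname{im}M\qquad\text{and}\qquad x\cdot M^+x=A_{vv}-\lambda.
\end{equation}

Fix $I\subseteq J'$ with $|I|=\lfloor c_1m\rfloor$, and write $x=x_1+x_2$, where $x_1$ is supported on
$I$ and $x_2$ vanishes on $I$. Let $x_1',x_2'$ be independent copies, and let $y=x_1-x_1'$ and
$y'=x_2-x_2'$. Note that $y'$ is supported on $J'\setminus I$. If \eqref{eq:quadratic} holds for all
four sums $x_1+x_2$, $x_1'+x_2$, $x_1+x_2'$ and $x_1'+x_2'$, then
$y,y'\in\operatorname{im}M$ and $y'\cdot M^+y=0$. In that case the set
\[
U=\{z:Mz=y\}
\]
equals $M^+y+\ker M$, and $y'\perp U$. Applying Lemma~\ref{lem:decoupling} conditionally on $M$, and
then Jensen's inequality, we get
\[
\Pr[\mathcal E]^4\le\Pr[U\ne\emptyset\text{ and }y'\perp U].
\]

Suppose first that $U$ is nonempty and all its elements vanish on $J'$. Since $y$ vanishes on $J^c$, the
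vector $y_{J'}$ then lies in the image of $\ker(A[J^c]-\lambda)$ under $A[J',J^c]$. This is a deterministic
space of dimension at most $1$. By Lemma~\ref{lem:odlyzko} applied to $x_1$, this case has probability at
most $(1-\alpha)^{|I|-1}$.

Otherwise $U$ is visible on $J'$. As $y$ is independent of $M$, we may condition on $y$ and apply
Proposition~\ref{prop:structure} with $\cP=\{(\lambda,y)\}$. Except with probability
$ne^{-c_1(m-1)}$, a visible $U$ satisfies $q_\beta(U_{J'})\le e^{-c_1(m-1)}$. Condition on such outcomes
of $M$ and $y$, and on $x_2'$. By Lemma~\ref{lem:domination} and \eqref{eq:restrict},
\[
\Pr[y'\perp U]\le q_\beta(U_{J'\setminus I})\le e^{\beta|I|}q_\beta(U_{J'})\le e^{-c_1m/2}.
\]
Altogether $\Pr[\mathcal E]^4\le ne^{-c_2m}$, for some $c_2=c_2(\alpha)>0$. We finish by taking fourth
roots and summing over $v\in J$.
\end{proof}

For the other two parts, let $\mathcal F_v$ be the event that row $v$ of $A$ is orthogonal to an entire
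eigenspace of $A^{(v)}$ which is visible on $J'$. There are at most $n$ eigenspaces. So
Proposition~\ref{prop:structure} with $\cP=\R\times\{0\}$, followed by Lemma~\ref{lem:domination}, gives
\begin{equation}\label{eq:orthogonal}
\Pr[\mathcal F_v]\le2ne^{-c_1(m-1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:block}(2)]
Suppose that $E=\ker(A-\lambda)$ has dimension at least $2$. The elements of $E$ which vanish on $J$ form a
space of dimension at most $1$, so there are $u\in E$ and $v\in J$ with $u_v\ne0$. By
Fact~\ref{fact:kernel}(1), the nonzero space $E'=\{z\in E:z_v=0\}$ is the whole $\lambda$-eigenspace of
$A^{(v)}$. It is orthogonal to row $v$ of $A$.

If $E'$ is visible on $J'$, then $\mathcal F_v$ occurs. Otherwise $\lambda$ is one of the at most $n$
eigenvalues of the deterministic matrix $A[J^c]$, and $u$ is a $\lambda$-eigenvector of $A$ with
$u_J\ne0$. The result follows from \eqref{eq:orthogonal}, part (1) and the union bound.
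\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}(3)]
Suppose that $u$ is an eigenvector of $A$ with $u_J\ne0$, and that $u_v=0$ for some $v\in J$. Then $u$ is an
eigenvector of $A^{(v)}$ which is orthogonal to row $v$ of $A$. So either $A^{(v)}$ has a repeated
eigenvalue, or $u$ spans an eigenspace of $A^{(v)}$ and $\mathcal F_v$ occurs. We apply part (2) to
$(A^{(v)},J')$, use \eqref{eq:orthogonal}, and sum over $v\in J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin,
\emph{Matrix regularizing effects of Gaussian perturbations},
Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{CJMS2} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe,
\emph{The least singular value of a random symmetric matrix},
Forum Math. Pi \textbf{12} (2024).

\bibitem{CJMS1} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe,
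\emph{The singularity probability of a random symmetric matrix is exponentially small},
J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{CTV} K. Costello, T. Tao and V. Vu,
\emph{Random symmetric matrices are almost surely nonsingular},
Duke Math. J. \textbf{135} (2006).

\bibitem{DGM} P. DeMichele, M. Glasgow and A. Moreira,
\emph{On the rank, kernel, and core of sparse random graphs},
Random Structures Algorithms \textbf{65} (2024).

\bibitem{GN} S. Ganguly and A. Nachmias,
\emph{Eigenfunctions of Bernoulli Schr\"odinger operators have almost full support},
arXiv:2612.35493.

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney,
\emph{The exact rank of sparse random graphs}, arXiv preprint (2023).

\bibitem{Hal} G. Hal\'asz,
\emph{Estimates for the concentration function of combinatorial number theory and probability},
Period. Math. Hungar. \textbf{8} (1977).

\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney,
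\emph{On random matrices with large corank}, arXiv:2510.12933.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi,
\emph{On the probability that a random $\pm1$-matrix is singular},
J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{Kne} M. Kneser,
\emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956).

\bibitem{LYY} H. Liang, K. Yu and T. Yu,
\emph{Exponential singularity and rank bounds for random symmetric matrices},
arXiv:2610.39424.

\bibitem{LL} P. Lopatto and K. Luh,
\emph{Tail bounds for gaps between eigenvalues of sparse random matrices},
Electron. J. Probab. \textbf{26} (2021).

\bibitem{LV} K. Luh and V. Vu,
\emph{Sparse random matrices have simple spectrum},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020).

\bibitem{NTV} H. Nguyen, T. Tao and V. Vu,
\emph{Random matrices: tail bounds for gaps between eigenvalues},
Probab. Theory Related Fields \textbf{167} (2017).

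\bibitem{Odl} A. M. Odlyzko,
\emph{On subspaces spanned by random selections of $\pm1$ vectors},
J. Combin. Theory Ser. A \textbf{47} (1988).

\bibitem{PSSS} R. Peled, J. Schenker, M. Shamis and S. Sodin,
\emph{On the Wegner orbital model}, Int. Math. Res. Not. IMRN (2019).

\bibitem{SW} Z. Song and H. Wang,
\emph{The eigenvalue gap of inhomogeneous symmetric discrete random matrix},
arXiv:2503.08139.

\bibitem{TV} T. Tao and V. Vu,
\emph{Random matrices have simple spectrum}, Combinatorica \textbf{37} (2017).

\end{thebibliography}

\end{document}
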